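\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\B}{\mathcal{B}}
\newcounter{claim}
\newcommand{\claimline}[1]{\par\medskip\refstepcounter{claim}\noindent(\theclaim) \emph{#1}\par\medskip}

\title{Coloring bull-free graphs from first principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \textit{bull} consists of a triangle and two disjoint pendant edges. Hajebi proved that if a graph $G$ has no induced bull and all of its triangle-free induced subgraphs are $t$-colorable, then $\chi(G)\leq \omega(G)^{4\log t+13}$. His argument rests on a theorem of Chudnovsky and Safra, hence on the strong perfect graph theorem, and on the fact that substitution preserves polynomial $\chi$-boundedness.

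We give an elementary proof, about two pages long, that quotes no theorem and makes no use of perfect graphs. It yields the stronger bound $\chi(G)\leq \omega(G)^{\log t+3}$, in which the exponent is within $3$ of optimal.
\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple, and logarithms are to base two. We write $\chi(G)$ for the chromatic number of a graph $G$ and $\omega(G)$ for its clique number. The \textit{bull} is the five-vertex graph formed by a triangle and two disjoint pendant edges, and graphs with no induced copy of it are \textit{bull-free}. For an integer $t\geq 1$, the class $\B_t$ consists of the bull-free graphs in which every triangle-free induced subgraph is $t$-colorable.

Thomass\'e, Trotignon and Vu\v{s}kovi\'c \cite{TTV} showed that on $\B_t$ the chromatic number is bounded by a function of the clique number, and Chudnovsky, Cook, Davies and Oum \cite{CCDO} showed that a polynomial will do. Both proofs go through Chudnovsky's structure theorem for bull-free graphs. Hajebi found a way around the structure theorem, and obtained a polynomial of much smaller degree:

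\begin{theorem}[Hajebi \cite{H}]\label{thm:hajebi}
If $t\geq 1$ and $G\in \B_t$, then $\chi(G)\leq \omega(G)^{4\log t+13}$.
\end{theorem}

His proof, the simplest we know of, is a one-page deduction from two substantial results. The first is due to Chudnovsky and Safra \cite{CS}: for each vertex of a prime bull-free graph, either the neighbors or the non-neighbors induce a perfect graph. This takes several pages, in addition to the strong perfect graph theorem. The second, applied twice, is Bourneuf and Thomass\'e's version \cite{BT} of the theorem of Chudnovsky, Penev, Scott and Trotignon \cite{CPSTsub} that substitution preserves polynomial $\chi$-boundedness.

We show that none of this is needed. Working directly from the definitions, we prove the following, which contains \ref{thm:hajebi}:

\begin{theorem}\label{thm:main}
If $t\geq 1$ and $G\in \B_t$, then $\chi(G)\leq \omega(G)^{\log t+3}$.
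\end{theorem}

The idea is to cover edges rather than vertices. In a prime graph from $\B_t$, the edges among the non-neighbors of any vertex form a union of at most $\log t+2$ comparability graphs. Unions of this kind are unharmed by substitution, and each comparability graph costs one factor of $\omega$. The neighbors of the vertex are left to induction.

Several ingredients come from earlier work. The argument for \ref{lem:bull}(a), the use of distance layers, and the passage from a triangle to a triangle in the previous layer are all in \cite{H}. Our change is to make the first layer a single vertex, so that there is no neighborhood to color. Lemma~\ref{lem:split} is a variant of the homogeneous set theorem of Chudnovsky and Safra (1.4 in \cite{CS}), with a short direct proof. Splitting a graph at a vertex of maximum weight is a device from \cite{CS} and \cite{CPSTbull}. Covering a $2^k$-colorable graph by $k$ bipartite graphs \cite{HHM} and coloring a partial order by heights \cite{M} are classical, and Aboulker et al.\ \cite{A} have used decompositions into comparability graphs to handle substitution in tournaments.

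Hajebi also proved that the exponent must exceed $\frac12\log t$. A random graph in place of the Mycielski graph in his construction shows that the coefficient of $\log t$ in \ref{thm:main} is exact:

\begin{theorem}\label{thm:lower}
Let $t\geq 1$ and $c,d>0$. If $\chi(G)\leq c\,\omega(G)^d$ for all $G\in\B_t$, then $d\geq \log t$.
\end{theorem}

Section~\ref{sec:upper} contains the entire proof of \ref{thm:main}, and Section~\ref{sec:lower} that of \ref{thm:lower}.

\section{The upper bound}\label{sec:upper}

We identify a set of vertices of a graph $G$ with the subgraph it induces. For $v\in V(G)$, let $N(v)$ be the set of its neighbors, and let $M(v)=V(G)\setminus (N(v)\cup\{v\})$. A vertex outside a set $X$ is \textit{complete} to $X$ if it is adjacent to all of $X$, \textit{anticomplete} to $X$ if it is adjacent to none of $X$, and \textit{mixed} on $X$ otherwise. An \textit{anticomponent} of a graph is the vertex set of a component of its complement. A graph is \textit{split} if its vertices can be partitioned into a clique and a stable set.

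A \textit{module} of $G$ is a non-empty set of vertices on which no vertex is mixed, and $G$ is \textit{prime} if its only modules are $V(G)$ and the singletons. Every component of $G$ is a module, and a module of a module of $G$ is a module of $G$. If a module of $G$ meets an induced subgraph $H$, then the intersection is a module of $H$.

\begin{lemma}\label{lem:bull}
Let $G$ be bull-free, let $X\subseteq V(G)$, and let $x,y\notin X$ be distinct vertices.
\begin{enumerate}
\item[(a)] If $y$ is adjacent to $x$ and anticomplete to $X$, then every component of $X\cap N(x)$ is a module of $X$.
\item[(b)] If $y$ is non-adjacent to $x$ and complete to $X$, then every anticomponent of $X\setminus N(x)$ is a module of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), suppose that $u\in X$ is mixed on a component $K$ of $X\cap N(x)$. Then $u\notin N(x)$, and $u$ is adjacent to exactly one end of some edge $ab$ of $K$. So $\{a,b,x,u,y\}$ is a bull, a contradiction. As the bull is self-complementary, (b) is (a) applied to the complement of $G$.
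\end{proof}

\begin{lemma}\label{lem:split}
Let $xy$ be an edge of a prime bull-free graph $G$, and let $H$ be a prime induced subgraph of $M(y)$. If $x$ is adjacent to both ends of an edge of $H$, then $H$ is split.
\end{lemma}

\begin{proof}
By \ref{lem:bull}(a), there is a module $Y$ of $M(y)$ with $Y\subseteq N(x)$ and $|Y\cap H|\geq 2$. Choose $Y$ minimal. Then $H\subseteq Y$ because $H$ is prime, and minimality gives:

\claimline{\label{cl:min}Every module of $Y$ other than $Y$ has at most one vertex in $H$.}

In particular $Y$ is connected, since $H$ has an edge. Let $Z$ be the set of all vertices of $G$ complete to $Y$; thus $x\in Z$. In the subgraph induced by the vertices complete to $Z$, let $W$ be the component containing $Y$. Then $W\cap Z=\varnothing$, and so, as $G$ is prime, some vertex $m$ is mixed on $W$. It follows that $m\notin Z$. Since $m$ has a neighbor in $W$ and $m\notin W$, it has a non-neighbor $z\in Z$. We show that $H\cap N(m)$ is stable and $H\setminus N(m)$ is a clique.

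For the former, we may assume that $m$ has a neighbor in $Y$, and so $m\neq y$. As $m\notin Z$, it is mixed on $Y$, which is a module of $M(y)$. Hence $m$ is adjacent to $y$. By \ref{lem:bull}(a) applied to $m$ and $y$, the components of $Y\cap N(m)$ are modules of $Y$. None of them equals $Y$, so $H\cap N(m)$ is stable by \eqref{cl:min}.

For the latter, suppose that two vertices of $H\setminus N(m)$ are non-adjacent. They lie in one anticomponent $A$ of $W\setminus N(m)$, which is a module of $W$ by \ref{lem:bull}(b) applied to $m$ and $z$. Then $A\cap Y$ is a module of $Y$, so $Y\subseteq A$ by \eqref{cl:min}. Now $A\neq W$ because $m$ has a neighbor in $W$, and $W$ is connected, so some vertex of $W\setminus A$ has a neighbor in $A$. That vertex is complete to $A$, and hence to $Y$, contrary to $W\cap Z=\varnothing$.
\end{proof}

The next lemma is all we need to know about the structure of bull-free graphs.

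\begin{lemma}\label{lem:layers}
Let $v$ be a vertex of a prime bull-free graph $G$. Then $G\setminus N(v)$ can be partitioned into two (possibly empty) sets, in each of which every prime induced subgraph is triangle-free or split.
\end{lemma}

\begin{proof}
A prime graph with an edge is connected, so we may treat each component $C$ of $G\setminus N(v)$ separately, and assume that $|C|\geq 2$. Then $v\notin C$, and as $C$ is not a module of $G$, some $x\in N(v)$ has a neighbor in $C$. Let $L_r$ consist of the vertices at distance $r$ from $v$ \emph{in the subgraph $C\cup\{v,x\}$}. Thus $L_0=\{v\}$, $L_1=\{x\}$, and $L_2,L_3,\ldots$ partition $C$. A \textit{parent} of a vertex in $L_r$ is a neighbor of it in $L_{r-1}$.

\claimline{\label{cl:parent}In every triangle contained in some $L_r$, two vertices have a common parent.}

Take a counterexample $\{u_1,u_2,u_3\}$ with $r$ minimum, and let $p_i$ be a parent of $u_i$. Then $p_i$ has no other neighbor in the triangle. For $i\neq j$, the vertices $p_i$ and $p_j$ are adjacent, since otherwise $\{u_1,u_2,u_3,p_i,p_j\}$ is a bull. So $\{p_1,p_2,p_3\}$ is a triangle in $L_{r-1}$, and hence $r\geq 3$. By minimality, we may assume that $p_1$ and $p_2$ have a common parent $q$. If $q'$ is a parent of $q$, then $\{p_1,p_2,q,u_1,q'\}$ is a bull, a contradiction. This proves \eqref{cl:parent}.
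\medskip

Partition $C$ into its even layers and its odd layers. Let $H$ be a prime induced subgraph of one part, and assume that $H$ has a triangle. Being connected, $H$ lies in a single $L_r$, with $r\geq 2$. By \eqref{cl:parent}, some $p\in L_{r-1}$ is adjacent to both ends of an edge of $H$. If $q$ is a parent of $p$, then $H\subseteq M(q)$, and so $H$ is split by \ref{lem:split}.
\end{proof}

Call a graph \textit{$k$-orderable} if there are $k$ partial orders on its vertex set such that two distinct vertices are adjacent exactly when they are comparable in at least one of the orders. Complete graphs are $1$-orderable, and so are bipartite graphs (direct every edge from the first side to the second).

Let $G$ be a graph with at least two vertices. Partition $V(G)$ into two or more modules, using as few as possible, and pick one vertex from each part. We call the subgraph $Q$ induced by these vertices a \textit{quotient} of $G$, and write $G_u$ for the part containing $u\in Q$. Between distinct parts $G_u$ and $G_{u'}$, all edges are present if $uu'\in E(Q)$, and none otherwise. Moreover, $Q$ is prime, since otherwise we could merge some of the parts.

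\begin{lemma}\label{lem:orders}
Let $k\geq 2$. If every prime induced subgraph of a graph $G$ is split or $2^k$-colorable, then $G$ is $k$-orderable.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$, and may assume that $G$ has a quotient $Q$. If $Q$ is split, then it is the union of a complete graph and a bipartite graph. Otherwise, $Q$ has a proper coloring by $\{0,1\}^k$, and so it is the union of $k$ bipartite graphs, the $i$th of which consists of the edges whose ends differ in coordinate $i$. Either way $Q$ is $k$-orderable, and by induction so is each $G_u$. To obtain the $i$th order of $G$, compare two vertices of the same $G_u$ as in the $i$th order of $G_u$, and compare vertices of distinct parts $G_u,G_{u'}$ as $u,u'$ compare in the $i$th order of $Q$.
\end{proof}

\begin{proof}[Proof of \ref{thm:main}]
The graphs in $\B_1$ have no edges, so let $t\geq 2$ and $k=\lfloor\log t\rfloor+1$. Then $k\geq 2$ and $t\leq 2^k$. We prove that $\chi(G)\leq\omega(G)^{k+2}$ for all $G\in\B_t$, by induction on $|V(G)|$. We may assume that $G$ has a quotient $Q$. Put $\omega=\omega(G)$, and give each $u\in Q$ the weight $w(u)=\omega(G_u)$, so that every clique of $Q$ has total weight at most $\omega$. Choose $v\in Q$ with $s=w(v)$ maximum, and let
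\[
P=Q\setminus N(v),\qquad B=\bigcup_{u\in P}G_u,\qquad A=V(G)\setminus B.
\]
Every vertex of $A$ is complete to $G_v$. Hence $\omega(A)\leq\omega-s$, and $\chi(A)\leq(\omega-s)^{k+2}$ by induction.

\claimline{\label{cl:boxes}We have $\chi(B)\leq s\,\omega^{k+1}$.}

Since $Q$ is prime and belongs to $\B_t$, it follows from \ref{lem:layers} and \ref{lem:orders} that $P$ has a partition into two $k$-orderable sets. Put their orders side by side, and use one more order for the bipartite graph between them. This shows that $P$ is $(k+1)$-orderable, say by $<_1,\ldots,<_{k+1}$.

For $u\in P$, let $h_i(u)$ be the maximum total weight of a $<_i$-chain with largest element $u$, and let
\[
I_i(u)=\{h_i(u)-w(u)+1,\ldots,h_i(u)\}.
\]
Chains are cliques, so $I_i(u)\subseteq\{1,\ldots,\omega\}$. If $u<_iu'$, then $h_i(u)\leq h_i(u')-w(u')$, and so $I_i(u)\cap I_i(u')=\varnothing$. Now give $u$ the palette
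\[
\{1,\ldots,s\}\times I_1(u)\times\cdots\times I_{k+1}(u).
\]
It has $s\,w(u)^{k+1}\geq w(u)^{k+2}$ colors, which by induction is enough to color $G_u$. Adjacent vertices of $P$ have disjoint palettes, and all palettes lie in $\{1,\ldots,s\}\times\{1,\ldots,\omega\}^{k+1}$. This proves \eqref{cl:boxes}.
\medskip

Altogether, $\chi(G)\leq(\omega-s)^{k+2}+s\,\omega^{k+1}\leq(\omega-s)\,\omega^{k+1}+s\,\omega^{k+1}=\omega^{k+2}$.
\end{proof}

\section{The lower bound}\label{sec:lower}

As in \cite{CPSTsub,H}, we substitute a triangle-free graph into itself repeatedly. We obtain that graph by Erd\H{o}s's deletion method \cite{E}. Let $\alpha(G)$ denote the maximum size of a stable set in $G$.

\begin{proof}[Proof of \ref{thm:lower}]
We may assume that $t\geq 2$. Fix $\varepsilon\in(0,1)$. Take $t$ disjoint classes of $n$ vertices, and join vertices in different classes independently with probability $n^{-3/4}$. The expected number of triangles is at most $t^3n^{3/4}$. The probability that two different classes contain sets of size at least $\varepsilon n$ with no edge between them is at most $t^24^n\exp(-\varepsilon^2n^{5/4})$. So for large $n$, some outcome has at most $\varepsilon n$ triangles and no such pair of sets. Deleting a vertex from each triangle leaves a triangle-free $t$-colorable graph $F$ with $|V(F)|\geq(t-\varepsilon)n$ and $\alpha(F)\leq(1+t\varepsilon)n$.

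Let $F_1=F$, and obtain $F_{j+1}$ from $F$ by replacing each vertex with a copy of $F_j$, and each edge with all edges between the two corresponding copies. Then $F_j\in\B_t$ for all $j$, by induction. Indeed, the bull is prime, so an induced bull in $F_{j+1}$ would lie in one copy of $F_j$ or meet each copy at most once, and neither is possible. Also, a connected triangle-free induced subgraph of $F_{j+1}$ either lies in one copy, or meets each copy in a stable set and so inherits a $t$-coloring from $F$.

Since $|V(F_j)|=|V(F)|^j$, $\alpha(F_j)\leq\alpha(F)^j$ and $\omega(F_j)\leq 2^j$, we have
\[
\left(\frac{t-\varepsilon}{1+t\varepsilon}\right)^j\leq\frac{|V(F_j)|}{\alpha(F_j)}\leq\chi(F_j)\leq c\,2^{jd}.
\]
Taking $j$th roots and letting $j\to\infty$, and then $\varepsilon\to0$, gives $t\leq 2^d$.
\end{proof}

\end{document}
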